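\documentclass[reqno]{amsart}
\usepackage{amssymb,slashed,stmaryrd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Kc}{\mathbb{K}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ds}{\slashed{D}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\geo}{\mathrm{geo}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
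\newtheorem{remark}[theorem]{Remark}

\newcommand{\partintro}{\begin{center}\textbf{Introduction to part}\end{center}}

\begin{document}

\title[The index theorem on Carnot manifolds]{A short proof of the index theorem on Carnot manifolds with flat orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goffeng and Kuzmin expressed the $K$-homology class of an $H$-elliptic operator on a Carnot manifold as a cycle on the space of flat coadjoint orbits. We give a short proof, which follows one Dirac operator along a path of Lie brackets. At one end of the path the operator is a Thom class, at the other end its square is a harmonic oscillator, and in between it computes the Connes--Thom map. Besides the Fock representation, the only representation theory needed is a theorem of Moore and Wolf. The osculating groups need not be isomorphic to one another.
\end{abstract}

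\maketitle

\part{Introduction}

This note gives a short proof of the index theorem of Goffeng and Kuzmin \cite{GK} for $H$-elliptic operators. These are the operators with invertible principal symbol in the calculus of a Carnot manifold. Throughout, $X$ is a closed Carnot manifold, which we may take to be connected. We assume that the centres of its osculating Lie algebras form a vector bundle and that flat orbits exist. The $F$-regular manifolds of \cite{GK} have both properties.

The flat orbits form a spin$^c$ manifold $\Gamma$ with a projection $p\colon\Gamma\to X$, and they determine an ideal $\iota\colon I\hookrightarrow C^*(T_HX)$. A \emph{bundle of flat orbit representations} is a Hilbert bundle $\cH\to\Gamma$ together with a $C_0(\Gamma)$-linear isomorphism $I\cong C_0(\Gamma,\Kc(\cH))$. It gives a Morita isomorphism $K_*(I)\to K^*(\Gamma)$, written $x\mapsto x\otimes\cH$. It also determines a line bundle $\fM(\cH)$, its metaplectic correction. A \emph{lift} of the symbol of $D$ is a class $x\in K_*(I)$ with $\iota_*x=[\sigma_H(D)]$.

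\begin{mainthm}\label{thm1}
Bundles of flat orbit representations exist. Let $\cH$ be one, let $D$ be $H$-elliptic, and let $x$ be a lift of its symbol. Put $\llbracket\sigma_H(D)\rrbracket=x\otimes\cH\otimes\fM(\cH)$. Then
\[
[D]=p_*\bigl(\llbracket\sigma_H(D)\rrbracket\cap[\Gamma]\bigr)\in K_*(X).
\]
If $X$ is $F$-regular, every symbol has a lift.
\end{mainthm}

In particular, the right-hand side does not depend on $x$ or on $\cH$. Taking indices gives a cohomological formula.

\begin{mainthm}\label{thm2}
In the even case of Theorem \ref{thm1},
\[
\ind(D)=\int_\Gamma\ch(x\otimes\cH)\wedge e^{c_1(\fM(\cH))}\wedge\Td(\Gamma).
\]
\end{mainthm}

For $F$-regular $X$ these are Theorems 1 and 2 of \cite{GK}. For the trivial filtration they are the Atiyah--Singer theorem, which we use. For co-oriented contact manifolds they are the theorem of Baum and van Erp \cite{BvE}, which we do not use.

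The idea of the proof is as follows. Split the osculating Lie algebra as $V\oplus\fz$, where $\fz$ is the centre, and multiply the two components of the bracket by $a$ and $b$. Follow a Dirac operator in the $V$-directions along the path
\[
(a,b)\colon\quad(0,0)\longrightarrow(1,1)\longrightarrow(0,1).
\]
At $(0,0)$ the group is abelian and the operator is a Thom class. The first leg is the adiabatic deformation, so at $(1,1)$ the operator is the Connes--Thom image of that class. Along the second leg the flat orbits do not change. At its end the group has step two, and the kernel of the operator is the vacuum line.

\section{Background and context}

A Carnot manifold has a filtration of $TX$ by subbundles that is compatible with the bracket of vector fields. The associated graded bundle $\ft$ is a bundle of nilpotent Lie algebras, and it integrates to the osculating groupoid $T_HX$. We split the filtration and identify $\ft^*$ with $T^*X$. The manifold is \emph{regular} if all fibres of $\ft$ are isomorphic as graded Lie algebras. An $H$-elliptic operator $D$ in the calculus of Melin and van Erp--Yuncken \cite{vEY2,DH1} has a class $[D]\in K_0(X)$ and a symbol class $[\sigma_H(D)]\in K_0(C^*(T_HX))$. For self-adjoint $D$ there are odd versions of both.

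We write Kasparov products from left to right. Let $\mathcal K$ be a Lie groupoid with Lie algebroid $\mathfrak k$. The $C^*$-algebra of its adiabatic deformation has evaluation maps $\ev_0$ onto $C_0(\mathfrak k^*)$ and $\ev_1$ onto $C^*(\mathcal K)$. The kernel of $\ev_0$ is a cone and the quotient is nuclear, so we can form
\[
\Ind_{\mathcal K}=[\ev_0]^{-1}\otimes[\ev_1]\in KK(C_0(\mathfrak k^*),C^*(\mathcal K)).
\]
The class $\psi=\Ind_{T_HX}$ is the Connes--Thom map. It induces an isomorphism $K^*(T^*X)\to K_*(C^*(T_HX))$ by theorems of Connes and Nistor \cite{Co,Ni}; see \cite[\S2]{Mo} for the non-regular case. Van Erp \cite{vE} for contact manifolds, and Mohsen \cite{Mo} and Ewert \cite{Ew} in general, showed that $\ind(D)$ is the Atiyah--Singer index of $\psi^{-1}[\sigma_H(D)]$. The difficulty addressed in \cite{BvE} and \cite{GK} is to compute $\psi^{-1}$ in terms of representations.

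There are two constructions of $\cH$ in \cite{GK}. Both start from local bundles, induced from Vergne polarizations over Pedersen's strata. Both compare these by Lion's intertwiners, whose cocycle is a Maslov index. The bundle $\cH$ is then related to $\psi$ through a diagram of five deformation classes. We replace the first step by a formula for Hilbert--Schmidt norms, and the second by a single Kasparov module.

Several of our ideas are borrowed. From \cite{GK} we take the deformation of the ideal $I$ to a bundle of Weyl algebras, and the normalization of $\cH$ by the Fock bundle at the end of that deformation. They also observe that $I$ has continuous trace. Elliott, Natsume and Nest \cite{ENN} showed that quantization turns the Bott element into the vacuum projection; this is used in \cite{BvE,GK} and, recently, in \cite{GvE}. Dirac-type operators have long been used to realize square-integrable representations \cite{Ro,CM}. Mohsen \cite[\S2]{Mo} represents the Connes--Thom image of a Thom class by a Dirac operator on the whole Lie algebra. Cren \cite{Cr} uses the Fock bundle on polycontact manifolds without assuming regularity. What we add is the use of the trace formula \emph{along} the deformation, and of the Dirac operator on the flat orbits in arbitrary step.

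\section{Main results}

Let $\fz\subseteq\ft$ be the bundle of centres and choose a complement $V$, so that $\ft^*=\fz^*\oplus V^*$. For $\xi\in\fz^*$ put $\omega_\xi(v,w)=\xi([v,w])$, and let
\[
\Gamma=\{\xi\in\fz^*:\omega_\xi\text{ is nondegenerate on }V\}.
\]
This open set parametrizes the flat orbits $\xi+V^*$; see Theorem \ref{MW}. Their union $\Xi$ is an open subset of $T^*X$. It is also the total space of $p^*V^*$, with zero section $j\colon\Gamma\to T^*X$. We let $\xi$ correspond to the central character $e^{i\xi}$. Then $C^*(T_HX)$ is a $C_0(\fz^*)$-algebra, and $I=C_0(\Gamma)C^*(T_HX)$.

Write $2n$ for the rank of $V$. Choose a smooth complex structure $J$ on $p^*V$ such that $\omega_\xi(Jv,w)$ is a Euclidean metric. Let $W\subseteq p^*V\otimes\C$ be the $i$-eigenbundle of $J$. A local orthonormal frame $u_1,\dots,u_n$ of $W$ satisfies
\begin{equation}\label{ccr}
\omega_\xi(\bar u_k,u_l)=i\delta_{kl},\qquad\omega_\xi(u_k,u_l)=0.
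\end{equation}
The \emph{Fock bundle} $\cF$ is the Hilbert completion of $\Sym W$. The spinor bundle is $S=\Lambda W$, graded by parity. Let $\varepsilon_k$ be exterior multiplication by $u_k$, and put
\[
c(\eta)=\sum_k\bigl(\eta(\bar u_k)\varepsilon_k+\eta(u_k)\varepsilon_k^*\bigr),\qquad\eta\in V^*.
\]
Then $c(\eta)^2=\frac12|\eta|^2$, and $(C_0(\Xi,S),c)$ is the Thom class of the complex vector bundle $p^*V^*\cong W^*$. Followed by the inclusion $C_0(\Xi)\subseteq C_0(T^*X)$, it is the wrong way class $j_!\in KK(C_0(\Gamma),C_0(T^*X))$.

We give $\Gamma$ the spin$^c$ structure determined by that of $T^*X$ and that of the normal bundle $W^*$. Then $\Td(\Gamma)=\Td(W)\,p^*\Td(\fz\otimes\C)$. By functoriality of wrong way maps \cite{CS}, the fundamental classes satisfy
\begin{equation}\label{fund}
j_!\otimes[T^*X]=[\Gamma].
\end{equation}

\begin{definition}
The manifold $X$ is \emph{$F$-regular} if it is regular, $\Gamma\neq\emptyset$, and $j_!\colon K^*(\Gamma)\to K^*(T^*X)$ is surjective.
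\end{definition}

In \cite{GK} the last condition is phrased as surjectivity of the push-forward along $p$. Since $X$ need not be spin$^c$, that map takes values in the $K$-theory of $X$ twisted by $TX$. This group is $K^*(T^*X)$ and the map is $j_!$, which is how the condition is used there. Remark \ref{untwisted} covers the untwisted reading as well.

The heart of the matter is the next theorem, which contains \cite[Theorem 3]{GK}.

\begin{mainthm}\label{thm3}
The Fock bundle $\cF$ can be made into a bundle of flat orbit representations so that the following hold.
\begin{enumerate}
\item[i)] For every bundle $\cH$ of flat orbit representations there is a line bundle $\fM(\cH)$, unique up to isomorphism, with $\cH\otimes\fM(\cH)\cong\cF$ as bundles of representations. It does not depend on the choices made in constructing $\cF$.
\item[ii)] In $KK(I,C^*(T_HX))$ we have $[\iota]=[\cH\otimes\fM(\cH)]\otimes j_!\otimes\psi$.
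\item[iii)] The map $\iota_*\colon K_*(I)\to K_*(C^*(T_HX))$ is surjective if and only if $j_!$ is.
\end{enumerate}
\end{mainthm}

If $\mathcal A$ is a $C(X)$-algebra, letting $C(X)$ act centrally on cycles gives a map $\alpha\colon K_*(\mathcal A)\to KK_*(C(X),\mathcal A)$. It commutes with $C(X)$-linear homomorphisms and Kasparov modules, and hence with $\psi$ and $j_!$. For a spin$^c$ manifold $f\colon M\to X$ and $\beta\in K^*(M)$, the notation $f_*(\beta\cap[M])$ means $\alpha(\beta)\otimes[M]$. In Section \ref{sec:index} we recall the corresponding Baum--Douglas class $[M,\beta,f]\in K^\geo_*(X)$. The assembly isomorphism $\gamma\colon K_*^\geo(X)\to K_*(X)$ of \cite{BD,BHS} maps it to $f_*(\beta\cap[M])$.

Put $\PD^\geo(\mu)=[T^*X,\mu,\mathrm{pr}]$. Let $\PD\colon K^*(T^*X)\to K_*(X)$ and $\PD_H\colon K_*(C^*(T_HX))\to K_*(X)$ be the analytic dualities of Section \ref{sec:dual}. We also recover the diagram of dualities in \cite[Theorem 4]{GK}.

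\begin{mainthm}\label{thm4}
On every closed Carnot manifold, $\PD_H\circ\psi=\PD=\gamma\circ\PD^\geo$, and all these maps are isomorphisms. If $X$ is $F$-regular, then
\[
\PD_H^\geo(\iota_*x)=[\Gamma,\,x\otimes\cH\otimes\fM(\cH),\,p]
\]
defines an isomorphism with $\gamma\circ\PD^\geo_H=\PD_H$ and $\PD_H^\geo\circ\psi=\PD^\geo$.
\end{mainthm}

\section{Summary of contents}

Part \ref{part:flat} proves Theorem \ref{thm3}. Part \ref{part:index} recalls the tangent groupoid argument and deduces the other three theorems. The substantial results that we quote are Theorems \ref{MW}, \ref{DD} and \ref{AS}, the Connes--Thom isomorphism, the basic properties of the calculus, and the bijectivity of $\gamma$. No result of \cite{GK} is used. We do not reproduce their explicit transition functions for $\cH$, or their computations of lifts for particular operators. Neither is needed for the theorems above.

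\part{Flat orbits and the Connes--Thom isomorphism}\label{part:flat}

\partintro

We place the abelian, the given and the step two Lie brackets in one family. We show that the ideal of flat orbits is constant between the last two. Then we evaluate a Dirac operator at all three.

\section{A family of Lie brackets}

For $(a,b)\in[0,1]^2$, let $T_{a,b}$ act on $\ft$ as $a$ on $V$ and as $b$ on $\fz$. Put $[v,w]_{a,b}=T_{a,b}[v,w]$. Since $\fz$ is central,
\[
[[v,w]_{a,b},w']_{a,b}=a\,T_{a,b}[[v,w],w'].
\]
Hence $[\cdot,\cdot]_{a,b}$ is a nilpotent Lie bracket for which $\fz$ is central. These brackets integrate to a smooth family $\mathcal G$ of simply connected nilpotent groups over $X\times[0,1]^2$. Its $C^*$-algebra is a $C_0(\fz^*\times[0,1]^2)$-algebra. Let $A$ be the ideal over the open set $Y=\Gamma\times[0,1]^2$. For a closed set $Z\subseteq[0,1]^2$, let $A_Z$ be the restriction of $A$ to $\Gamma\times Z$.

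Fourier transformation along $\fz$ makes $A$ explicit. Let $\cV\to Y$ be the pull-back of $V$, with the Liouville measure of $\omega_\xi$ on the fibre over $y=(\xi,a,b)$. In the group belonging to $y$, write
\[
\exp v\,\exp w=\exp(v\cdot w)\exp z(v,w),\qquad v,\,w,\,v\cdot w\in V,\quad z(v,w)\in\fz.
\]
By the Baker--Campbell--Hausdorff formula, $v\cdot w-v-w$ and $z(v,w)$ are polynomials that vanish when $v=0$ or $w=0$. Their coefficients are smooth in $y$. The algebra $A$ is a completion of $C_c^\infty(\cV)$, with fibrewise product
\begin{equation}\label{conv}
f*g=\int f(v)\,L_vg\,dv,\qquad(L_vg)(w)=e^{-i\xi(z(-v,w))}\,g((-v)\cdot w).
\end{equation}
Its irreducible representations are the maps $f\mapsto\int f(y,v)\rho(\exp v)\,dv$. Here $y\in Y$, and $\rho$ is an irreducible unitary representation of the group belonging to $y$ in which $\fz$ acts by $i\xi$. In particular $\|f\|\le\sup_y\|f(y,\cdot)\|_{L^1}$.

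Three values of $(a,b)$ matter.
\begin{itemize}
\item At $(0,0)$ the groups are abelian. The Fourier transform with kernel $e^{i\eta(v)}$ gives $A_{(0,0)}=C_0(\Xi)$.
\item At $(1,1)$ we have $A_{(1,1)}=I$. On the diagonal $\Delta=\{a=b\}$ the bracket is $a[\cdot,\cdot]$, so $\mathcal G|_\Delta$ is the adiabatic deformation of $T_HX$.
\item At $(0,1)$ the groups have step at most two. By \eqref{ccr}, they have the Fock representation $\rho$ on $\cF_\xi$, in which $-i\,d\rho(u_k)$ is multiplication by $u_k$ and $-i\,d\rho(\bar u_k)=\partial/\partial u_k$. In a local frame of $W$ these formulas do not depend on $\xi$. So the Stone--von Neumann theorem gives $A_{(0,1)}\cong C_0(\Gamma,\Kc(\cF))$.
\end{itemize}

\section{The continuous trace structure of the ideal of flat orbits}

We use two classical results. In the first, the norm formula expresses the fact that the formal degree is the Pfaffian.

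\begin{theorem}[Moore--Wolf \cite{MW}; see also {\cite[\S4.5]{CG}}]\label{MW}
Let $G$ be a simply connected nilpotent Lie group with Lie algebra $V\oplus\fz$, where $\fz$ is the centre, and let $\xi\in\fz^*$. The coadjoint orbit of $\xi$ is $\xi+V^*$ if and only if $\omega_\xi$ is nondegenerate on $V$. In that case $G$ has, up to equivalence, exactly one irreducible unitary representation $\rho$ with central character $e^{i\xi}$. It is infinite dimensional unless $V=0$. For the Liouville measure of $\omega_\xi$ and $f\in C_c^\infty(V)$,
\[
\Bigl\|\int_Vf(v)\rho(\exp v)\,dv\Bigr\|_{\mathrm{HS}}^2=(2\pi)^n\int_V|f(v)|^2\,dv,\qquad 2n=\dim V.
\]
\end{theorem}

\begin{theorem}[Dixmier--Douady; {\cite[10.5.4, 10.8.8]{Di}}]\label{DD}
Let $B$ be a separable continuous trace algebra. Suppose that its spectrum is finite dimensional and that its irreducible representations are all infinite dimensional. Then $B$ is the algebra of $C_0$-sections of a locally trivial bundle over its spectrum with fibre $\Kc(\ell^2)$.
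\end{theorem}

\begin{proposition}\label{fock}
Let $B=A_{[0,1]\times\{1\}}$. The Fock representation at $a=0$ extends to a $C_0(\Gamma\times[0,1])$-linear isomorphism
\[
B\cong C_0(\Gamma\times[0,1],\Kc(\cF)).
\]
\end{proposition}

\begin{proof}
If $V=0$, there is nothing to prove, so assume $V\neq0$. We have $\xi([v,w]_{a,1})=\omega_\xi(v,w)$ for every $a$. Thus over $y=(\xi,a,1)$ the centre is exactly $\fz$, and Theorem \ref{MW} applies. It shows that $B$ has exactly one irreducible representation $\rho_y$ over $y$. So the canonical continuous map $\widehat B\to\Gamma\times[0,1]$ is a bijection. The theorem also shows that $y\mapsto\|\rho_y(g)\|_{\mathrm{HS}}$ is continuous and bounded for $g\in C_c^\infty(\cV)$.

Let $h\in B$, and approximate $h$ in norm by elements $f\in C_c^\infty(\cV)$. The function $y\mapsto\|\rho_y(hg)\|_{\mathrm{HS}}$ is the uniform limit of the functions $\|\rho_y(f*g)\|_{\mathrm{HS}}$, so it is continuous. Letting $g$ vary, we see that $\{y:\rho_y(h)\neq0\}$ is open in $\Gamma\times[0,1]$. These sets form a base for the topology of $\widehat B$, so our bijection is a homeomorphism.

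The elements $g^**g$ have finite continuous trace and span a dense subspace. Hence $B$ has continuous trace. By Theorem \ref{DD}, it is the section algebra of a locally trivial bundle over $\Gamma\times[0,1]$. Any such bundle is isomorphic to the pull-back of its restriction to $a=0$, by an isomorphism that is the identity at $a=0$. That restriction is $\Kc(\cF)$.
\end{proof}

Setting $a=1$ gives $I\cong C_0(\Gamma,\Kc(\cF))$. From now on this is how $I$ acts on $\cF$.

\section{The Dirac operator and the Connes--Thom map}

For $v\in V$ put $P_v=-i\frac{d}{ds}L_{sv}\big|_{s=0}$, and extend complex linearly in $v$. In a representation $\rho$, the operator $P_v$ acts as $-i\,d\rho(v)$. Let $\mathcal E=C_0(\Gamma,S)\otimes_{C_0(\Gamma)}A$, a graded Hilbert $A$-module. On the dense submodule $C_c^\infty(\cV,S)$ define
\[
\Ds=\sum_k\bigl(\varepsilon_kP_{\bar u_k}+\varepsilon_k^*P_{u_k}\bigr).
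\]
This operator is independent of the frame. It is odd, symmetric and $C_c^\infty(Y)$-linear. The next lemma is an instance of the regularity of elliptic operators on Lie groupoids \cite{Va}. We give a direct proof.

\begin{lemma}\label{regular}
The closure of $\Ds$ is self-adjoint and regular, and $\varphi(\Ds\pm i)^{-1}$ is compact for all $\varphi\in C_0(\Gamma)$.
\end{lemma}

\begin{proof}
We may assume $V\neq0$. By a partition of unity, it suffices to work over a compact subset of $Y$ on which a frame of $W$ is given. Differentiating \eqref{conv} gives $\Ds=\Ds^0+R$. Here $\Ds^0$ has constant coefficients and symbol $c(\eta)$. The operator $R$ has order at most one, with polynomial coefficients that vanish at $w=0$.

For real $\lambda\neq0$, let $E_\lambda$ be the tempered fundamental solution of $\Ds^0+i\lambda$. It is obtained by applying $\Ds^0-i\lambda$ to the Green function of $(\Ds^0)^2+\lambda^2$, and $(\Ds^0)^2$ is half the positive Laplacian. Thus $E_{\pm1}$ and its gradient decay exponentially. Near $0$ they are $O(|w|^{1-2n})$ and $O(|w|^{-2n})$ respectively. Moreover $E_\lambda(w)=|\lambda|^{2n-1}E_{\pm1}(|\lambda|w)$. So $E_\lambda$ and the distributions $w_k\partial_lE_\lambda$ are integrable functions, with $L^1$-norms $O(|\lambda|^{-1})$.

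Put $q_\lambda=\chi E_\lambda$, where $\chi\in C_c^\infty(\mathbb R^{2n})$ equals $1$ near $0$. Then
\[
(\Ds+i\lambda)q_\lambda=\delta+r_\lambda,\qquad r_\lambda=[\Ds^0,\chi]E_\lambda+Rq_\lambda,\qquad\sup_y\|r_\lambda\|_{L^1}=O(|\lambda|^{-1}).
\]
The kernels $q_\lambda$ and $r_\lambda$ are continuous in $y$ with values in $L^1(V,\End S)$. Convolution by them is therefore compact on $\mathcal E$. Convolution by $q_\lambda$ preserves $C_c^\infty(\cV,S)$, and
\[
(\Ds+i\lambda)(q_\lambda*g)=g+r_\lambda*g.
\]
For large $|\lambda|$ the operator $1+r_\lambda$ is invertible. So $\Ds+i\lambda$ has dense range for both signs of $\lambda$. Hence the closure of $\Ds$ is self-adjoint and regular \cite[Ch.~9]{La}. Its resolvent $q_\lambda(1+r_\lambda)^{-1}$ is compact.
\end{proof}

Since $\Ds$ commutes with $C_0(\Gamma)$, we obtain classes $[\Ds_Z]\in KK(C_0(\Gamma),A_Z)$ that are compatible with restriction. Write $[\Ds_I]=[\Ds_{(1,1)}]\in KK(C_0(\Gamma),I)$.

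\begin{proposition}\label{key}
We have $[\Ds_I]\otimes[\iota]=j_!\otimes\psi$ and $[\Ds_I]\otimes[\cF]=1_{C_0(\Gamma)}$.
\end{proposition}

\begin{proof}
Push $[\Ds_\Delta]$ forward along the inclusion $A_\Delta\subseteq C^*(\mathcal G|_\Delta)$. At $(0,0)$ the Fourier transform turns $P_v$ into $\eta(v)$, and so $\Ds$ into $c(\eta)$. The value of the class at $(0,0)$ is therefore $j_!$. Its value at $(1,1)$ is $[\Ds_I]\otimes[\iota]$. The first identity now follows from the definition of $\psi$.

By Proposition \ref{fock}, the restriction of $\Ds$ to $b=1$ is a homotopy from $[\Ds_I]\otimes[\cF]$ to $[\Ds_{(0,1)}]\otimes[\cF]$. The latter class is represented on $C_0(\Gamma,\cF\otimes S)$. On the polynomial forms $\Sym W\otimes\Lambda W$ its operator is
\[
d+d^*,\qquad d=\sum_k\varepsilon_k\frac{\partial}{\partial u_k}.
\]
We have $d^2=0$ and $(d+d^*)^2=\sum_k\bigl(u_k\frac{\partial}{\partial u_k}+\varepsilon_k\varepsilon_k^*\bigr)$, which is the total degree. So the kernel is the trivial line bundle of constants, and it is even. On its complement the operator is invertible and commutes with $C_0(\Gamma)$, so that summand represents $0$. Hence the class is $1$.
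\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
i) By Schur's lemma, the intertwiners $\cH_\xi\to\cF_\xi$ form a line. Locally this line is $\Hom(e\cH,e\cF)$, where $e\in I$ is a rank one projection near $\xi$. So $\fM(\cH)=\Hom_I(\cH,\cF)$ is a line bundle, and evaluation gives $\cH\otimes\fM(\cH)\cong\cF$. Uniqueness holds because $\Hom_I(\cH,\cH\otimes L)=L$ for every line bundle $L$.

In the same way, two isomorphisms as in Proposition \ref{fock} differ by a line bundle on $\Gamma\times[0,1]$. It is trivial at $a=0$, and hence trivial. Finally, any two choices of $(V,J)$ are joined by a path. Proposition \ref{fock} applies equally with this path as an additional parameter, so the two resulting line bundles $\fM(\cH)$ are isomorphic.

ii) The Morita class $[\cF]=[\cH\otimes\fM(\cH)]$ is invertible. By Proposition \ref{key} its inverse is $[\Ds_I]$, and so $[\iota]=[\cF]\otimes j_!\otimes\psi$.

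iii) This follows from ii), since $[\cF]$ and $\psi$ induce isomorphisms.
\end{proof}

\begin{remark}
The proof gives $[\Ds_I]\otimes[\cH]=[\fM(\cH)^*]$. In other words, the metaplectic correction is dual to the index bundle of the family of Dirac operators on $\cH\otimes S$.
\end{remark}

\part{$K$-homological dualities and index theory}\label{part:index}

\partintro

It remains to pass from symbols to operators. The method is that of van Erp and Baum--van Erp \cite{vE,BvE}; see also \cite{Mo,Ew,GK}. We include the arguments for completeness.

\section{Dualities on Carnot manifolds}\label{sec:dual}

In this section $X$ is any closed Carnot manifold. Let $\cT$ be its tangent groupoid \cite{vEY1} over $t\in[0,1]$. It is $T_HX$ at $t=0$ and $X\times X$ for $t>0$. The evaluation $e_0\colon C^*(\cT)\to C^*(T_HX)$ has contractible kernel and nuclear range. The evaluation $e_1$ maps onto $\Kc(L^2(X))$. Put
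\[
\ind_H=[e_0]^{-1}\otimes[e_1]\in KK(C^*(T_HX),\C),\qquad\PD_H(x)=\alpha(x)\otimes\ind_H.
\]
For the trivial filtration, $\ind_H$ is $\Ind_{X\times X}$, and we write $\PD$ for $\PD_H$.

By definition \cite{vEY2}, an operator of order $m$ is the value at $t=1$ of a compactly supported fibred distribution $\mathbb P$ on $\cT$. This distribution is homogeneous of degree $m$ for the zoom action, modulo smooth kernels. The principal symbol is the value of $\mathbb P$ at $t=0$, modulo smooth kernels. The following fact is standard; compare \cite{DS,AMY}. Vector bundle coefficients are included by embedding the bundles in trivial ones.

\begin{lemma}\label{bounded}
If $m=0$, then $\mathbb P$ is a multiplier of $C^*(\cT)$. If $m<0$, it lies in $C^*(\cT)$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the zoom by the factor $\frac12$, which shrinks kernels towards the units. It is a contractive homomorphism of $C^*(\cT)$. The kernel $f=\mathbb P-2^m\vartheta\mathbb P$ is smooth. As $k\to\infty$, the distributions $\vartheta^k\mathbb P$ converge to multiplication by a smooth function on $X$, namely the fibre integral of $\mathbb P$ at $t=0$. By telescoping, $\mathbb P=\sum_{k\ge0}2^{km}\vartheta^kf$, with that function added when $m=0$. For $m<0$ the series converges in norm.

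For $m=0$, the fibre integrals of $f$ vanish at $t=0$. So $\vartheta^kf$ has fibre integrals $O(2^{-k})$. It also has bounded $L^1$-norms, and its support lies within $O(2^{-k})$ of the units. The same is true of $\vartheta^kf^*$. Hence the products of $\vartheta^kf$ or $\vartheta^kf^*$ with a fixed smooth kernel, on either side, have norm $O(2^{-k})$. By the Cotlar--Stein lemma the partial sums are bounded, and so they converge strictly.
\end{proof}

\begin{proposition}\label{symbol}
If $D$ is $H$-elliptic, then $\PD_H[\sigma_H(D)]=[D]$.
\end{proposition}

\begin{proof}
As usual, we reduce to order $0$ by composing $D$ with powers of an invertible positive operator \cite{DH2}. In the odd case we do this symmetrically. The two classes are unchanged.

Extend $D$ to a distribution $\mathbb D$ on $\cT$, self-adjoint in the odd case. Let $\mathbb Q$ extend an operator whose symbol is $\sigma_H(D)^{-1}$. The distributions $\mathbb Q\mathbb D-1$, $\mathbb D\mathbb Q-1$ and $[\mathbb D,\varphi]$, for $\varphi\in C^\infty(X)$, have order $0$ and vanishing principal symbol. Each is therefore a smooth kernel plus $t$ times a distribution of order $-1$ \cite[Proposition 37]{vEY2}. By Lemma \ref{bounded} they are compact, and $\mathbb D$ is bounded.

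After normalization by functional calculus, $\mathbb D$ thus defines a class in $KK_*(C(X),C^*(\cT))$. Its value at $t=0$ is $\alpha[\sigma_H(D)]$, and its value at $t=1$ is $[D]$.
\end{proof}

\begin{proposition}\label{triangle}
We have $\PD_H\circ\psi=\PD$.
\end{proposition}

\begin{proof}
The splitting of the filtration identifies the dual of the Lie algebroid of $\cT$ with $T^*X\times[0,1]$. Under this identification both endpoint restrictions become the identity of $C_0(T^*X)$ in $KK$. The construction of $\Ind$ commutes with restriction to $t=0$ and to $t=1$. So $\Ind_\cT\otimes[e_0]=\psi$ and $\Ind_\cT\otimes[e_1]=\Ind_{X\times X}$. Hence $\psi\otimes\ind_H=\Ind_{X\times X}$. It remains to recall that $\alpha$ commutes with $\psi$.
\end{proof}

By Proposition \ref{symbol} for the trivial filtration, $\PD$ sends the symbol class of an elliptic operator to its $K$-homology class. So the Atiyah--Singer theorem in $K$-homology reads as follows.

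\begin{theorem}[\cite{BD,Ka,BvE2}]\label{AS}
The map $\PD\colon K^*(T^*X)\to K_*(X)$ is an isomorphism, and $\PD(\mu)=\alpha(\mu)\otimes[T^*X]$.
\end{theorem}

\section{Index theorems for $H$-elliptic operators}\label{sec:index}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $x\in K_*(I)$ and put $\beta=x\otimes\cH\otimes\fM(\cH)$. Apply in turn Theorem \ref{thm3}~ii), Proposition \ref{triangle}, Theorem \ref{AS} and \eqref{fund}. This gives
\begin{equation}\label{chain}
\begin{aligned}
\PD_H(\iota_*x)&=\PD_H(\psi j_!\beta)=\PD(j_!\beta)\\
&=\alpha(\beta)\otimes j_!\otimes[T^*X]=p_*(\beta\cap[\Gamma]).
\end{aligned}
\end{equation}
If $x$ lifts the symbol of $D$, the left-hand side is $[D]$ by Proposition \ref{symbol}. The existence of $\cH$, and of lifts when $X$ is $F$-regular, is part of Theorem \ref{thm3}.
\end{proof}

We now recall the geometric class $[M,\beta,f]$, for a spin$^c$ manifold $f\colon M\to X$ and $\beta\in K^0(M)$. The class $\beta$ comes from the interior of a compact domain $M_0\subseteq M$. Extend it by zero to a difference of vector bundles on the double of $M_0$, and extend $f$ by folding. This gives a closed Baum--Douglas cycle, whose class is $[M,\beta,f]$. The fundamental classes of $M$ and of the double agree on the interior of $M_0$. Hence $\gamma[M,\beta,f]=f_*(\beta\cap[M])$. For odd $\beta$, replace $M$ by $M\times\mathbb R$.

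\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1}, $\ind(D)$ is the index of the spin$^c$ Dirac operator on such a double, twisted by $\beta=\llbracket\sigma_H(D)\rrbracket$. By the Atiyah--Singer formula this is $\int_\Gamma\ch(\beta)\wedge\Td(\Gamma)$. Finally, $\ch(\beta)=\ch(x\otimes\cH)\wedge e^{c_1(\fM(\cH))}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The first assertion follows from Proposition \ref{triangle} and Theorem \ref{AS}, since $\psi$ and $\gamma$ are isomorphisms. If $X$ is $F$-regular, then $\iota_*$ is surjective. By \eqref{chain}, the formula for $\PD_H^\geo$ then defines the map $\gamma^{-1}\circ\PD_H$. The remaining assertions follow.
\end{proof}

\begin{remark}
As in \cite{GK}, a lift can be obtained by deforming the symbol. Let $T$ be a Fredholm operator on the standard $C^*(T_HX)$-module that represents $[\sigma_H(D)]\in K_0(C^*(T_HX))$. If a lift exists, the index of $T$ over $C^*(T_HX)/I$ vanishes. After stabilization, $T$ then has a compact perturbation $T'$ that is invertible over $C^*(T_HX)/I$. Being also Fredholm, $T'$ is invertible modulo $I\otimes\Kc$. Its index $x\in K_0(I)$ is a lift. The class $x\otimes\cH$ is the index of the family defined by $T'$ on $\cH\otimes\ell^2$, which is invertible outside a compact subset of $\Gamma$.
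\end{remark}

\begin{remark}\label{untwisted}
Suppose that $p$ is $K$-oriented and that the untwisted map $p_!\colon K^*(\Gamma)\to K^*(X)$ is surjective. Choose $\beta$ with $p_!\beta=1$. Then every $\nu\in K_*(X)$ equals $p_*(\beta\cap p^!\nu)$. By Poincar\'e duality on $\Gamma$, this has the form $p_*(\beta'\cap[\Gamma])=\PD(j_!\beta')$ with $\beta'\in K^*(\Gamma)$. So $j_!$ is surjective, and the theorems apply under this reading of $F$-regularity too.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMY} I. Androulidakis, O. Mohsen and R. Yuncken, \emph{A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture}, arXiv:2201.12060.

\bibitem{BD} P. Baum and R. G. Douglas, \emph{$K$ homology and index theory}, Proc. Sympos. Pure Math. 38, Part 1 (1982), 117--173.

\bibitem{BHS} P. Baum, N. Higson and T. Schick, \emph{On the equivalence of geometric and analytic $K$-homology}, Pure Appl. Math. Q. 3 (2007), 1--24.

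\bibitem{BvE} P. Baum and E. van Erp, \emph{$K$-homology and index theory on contact manifolds}, Acta Math. 213 (2014), 1--48.

\bibitem{BvE2} P. Baum and E. van Erp, \emph{$K$-homology and Fredholm operators II: elliptic operators}, Pure Appl. Math. Q. 12 (2016), 225--241.

\bibitem{Co} A. Connes, \emph{An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\mathbb R$}, Adv. Math. 39 (1981), 31--55.

\bibitem{CM} A. Connes and H. Moscovici, \emph{The $L^2$-index theorem for homogeneous spaces of Lie groups}, Ann. of Math. 115 (1982), 291--330.

\bibitem{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. 20 (1984), 1139--1183.

\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{Cr} C. Cren, \emph{Fields of Toeplitz algebras form the principal symbol of regular $2$-step nilpotent groups}, arXiv:2512.16475.

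\bibitem{DH1} S. Dave and S. Haller, \emph{Graded hypoellipticity of BGG sequences}, Ann. Global Anal. Geom. 62 (2022), 721--789.

\bibitem{DH2} S. Dave and S. Haller, \emph{The heat asymptotics on filtered manifolds}, J. Geom. Anal. 30 (2020), 337--389.

\bibitem{DS} C. Debord and G. Skandalis, \emph{Adiabatic groupoid, crossed product by $\mathbb R_+^*$ and pseudodifferential calculus}, Adv. Math. 257 (2014), 66--91.

\bibitem{Di} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{ENN} G. A. Elliott, T. Natsume and R. Nest, \emph{The Heisenberg group and $K$-theory}, $K$-Theory 7 (1993), 409--428.

\bibitem{vE} E. van Erp, \emph{The Atiyah--Singer index formula for subelliptic operators on contact manifolds. Part I}, Ann. of Math. 171 (2010), 1647--1681.

\bibitem{vEY1} E. van Erp and R. Yuncken, \emph{On the tangent groupoid of a filtered manifold}, Bull. Lond. Math. Soc. 49 (2017), 1000--1012.

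\bibitem{vEY2} E. van Erp and R. Yuncken, \emph{A groupoid approach to pseudodifferential calculi}, J. Reine Angew. Math. 756 (2019), 151--182.

\bibitem{Ew} E. Ewert, \emph{Pseudodifferential operators on filtered manifolds as generalized fixed points}, J. Noncommut. Geom. 17 (2023), 333--383.

\bibitem{GK} M. Goffeng and A. Kuzmin, \emph{Index theory of hypoelliptic operators on Carnot manifolds}, arXiv:2203.04717.

\bibitem{GvE} A. Gorokhovsky and E. van Erp, \emph{Toeplitz operators on contact manifolds and equivariant $K$-homology}, arXiv:2603.23191.

\bibitem{Ka} G. Kasparov, \emph{Elliptic and transversally elliptic index theory from the viewpoint of $KK$-theory}, J. Noncommut. Geom. 10 (2016), 1303--1378.

\bibitem{La} E. C. Lance, \emph{Hilbert $C^*$-modules}, Cambridge University Press, 1995.

\bibitem{Mo} O. Mohsen, \emph{Index theorem for inhomogeneous hypoelliptic differential operators}, arXiv:2001.00488.

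\bibitem{MW} C. C. Moore and J. A. Wolf, \emph{Square integrable representations of nilpotent groups}, Trans. Amer. Math. Soc. 185 (1973), 445--462.

\bibitem{Ni} V. Nistor, \emph{An index theorem for gauge-invariant families: the case of solvable groups}, Acta Math. Hungar. 99 (2003), 155--183.

\bibitem{Ro} J. Rosenberg, \emph{Realization of square-integrable representations of unimodular Lie groups on $L^2$-cohomology spaces}, Trans. Amer. Math. Soc. 261 (1980), 1--32.

\bibitem{Va} S. Vassout, \emph{Unbounded pseudodifferential calculus on Lie groupoids}, J. Funct. Anal. 236 (2006), 161--200.

\end{thebibliography}

\end{document}
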